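# When Are Combs Coend Optics?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circuits with holes can be identified by sliding maps along their memory, which gives coend optics, or by their behaviour when the holes are filled, which gives extensional combs. Hefford and Comfort proved that the two notions agree over compact closed categories, and asked about ∗-autonomous categories, closed categories, isometries and channels. We prove that with one hole they agree over every ∗-autonomous category. Over a closed category, they agree for all numbers of holes exactly when the linear distributors are monic. We then compute the optics of six categories of quantum processes, for any number of holes and in any dimension. Optics agree with combs for isometries, bounded operators, channels and completely positive maps. They are strictly finer for contractions and trace-non-increasing operations, where we give a complete invariant in finite dimension.

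## 1 Introduction

Monoidal categories describe processes that are composed in sequence and in parallel. Many quantum protocols also contain an unspecified step, such as a channel under test or a move by another player. Such a protocol is a circuit with holes, or *comb* [4].

A theory of combs must say when two of them are equal. One answer is intensional: they differ by sliding maps along the memory wires that bypass the holes. This gives coend optics [15, 16, 17], which were recently shown to be the initial theory of single-hole contexts [21]. The other answer is extensional: no way of filling the holes tells them apart.

Hefford and Comfort [7] constructed a full, bijective-on-objects functor $\mathsf{Optic}(\mathcal C)\to\mathsf{Comb}(\mathcal C)$. They proved it invertible for compact closed categories, for cartesian categories with inhabited objects, and for unitaries. For the many-hole version $\mathsf{OPTIC}(\mathcal C)\to\mathsf{COMB}(\mathcal C)$ they treated the compact closed case. They asked for a characterisation, and singled out isometries, channels, ∗-autonomous categories and closed categories.

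Hefford and Wilson [8] have since settled finite-dimensional channels, with any number of holes, and extended their argument to higher-order types [22]. Stein and Széles [19] settled the one-hole case for Markov categories with the universal dilations of Houghton-Larsen [10]. These results all give sufficient conditions. Here we settle the remaining named cases and give necessary and sufficient conditions.

In Section 2 we show that $\mathsf{Optic}(\mathcal C)\cong\mathsf{Comb}(\mathcal C)$ for every ∗-autonomous $\mathcal C$, whereas closure alone is not enough. It follows that the optics of any small symmetric monoidal category are extensional combs in a full extension of it.

In Section 3 we characterise when $\mathsf{OPTIC}(\mathcal C)\cong\mathsf{COMB}(\mathcal C)$. For closed categories the condition is that every map $B\otimes[X,Y]\to[X,B\otimes Y]$ is monic, which holds in the $\mathsf{Caus}$-construction [11]. For cartesian categories it is that every projection is epic. We also find that agreement for one hole does not imply agreement for two.

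In Section 4 we describe all the optics lying over a given quantum comb, in any dimension. There is only one if the processes are normalised, or if they are merely bounded. For subnormalised processes there can be a continuum, even with a single qubit hole.

## 2 Combs

Throughout, $\mathcal C$ is symmetric monoidal. We omit structural isomorphisms, including symmetries, when they are clear from context.

### 2.1 Extensional combs

A *1-comb* $c=(f,g)$ with outer type $(A,A')$ and hole $(B,B')$ consists of maps $f:A\to B\otimes E$ and $g:E\otimes B'\to A'$. A *probe* is a map $\lambda:\Lambda\otimes B\to\Lambda'\otimes B'$. Filling the hole with it gives
$$c[\lambda]=(1\otimes g)(\lambda\otimes 1_E)(1\otimes f):\Lambda\otimes A\to\Lambda'\otimes A'.$$

**Definition 1** ([7]). Write $c\sim_{\rm comb}c'$ if $c[\lambda]=c'[\lambda]$ for all probes $\lambda$. The equivalence classes are the morphisms of $\mathsf{Comb}(\mathcal C)$.

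### 2.2 Optics

**Definition 2** ([15, 16]). A *slide* replaces $((1\otimes v)f,\,g)$ by $(f,\,g(v\otimes1))$. Let $\sim_{\rm opt}$ be the equivalence relation generated by slides. Its classes form the set
$$\int^E\mathcal C(A,B\otimes E)\times\mathcal C(E\otimes B',A')$$
and are the morphisms of $\mathsf{Optic}(\mathcal C)$.

Slides do not change $c[\lambda]$. We write $\mathsf{Optic}(\mathcal C)\cong\mathsf{Comb}(\mathcal C)$ to mean that the resulting quotient functor is invertible, that is, $\sim_{\rm comb}$ implies $\sim_{\rm opt}$.

In a closed category, write $\mathrm{ev}:[X,Y]\otimes X\to Y$ for evaluation and $\hat g$ for the transpose of $g$.

**Lemma 1** ([16, §4.8]). *If $\mathcal C$ is closed, every 1-comb is optic equivalent to $(p,\mathrm{ev})$ for a unique $p:A\to B\otimes[B',A']$.*

*Proof.* Sliding $\hat g$ gives $p=(1\otimes\hat g)f$, and this expression is invariant under slides. ∎

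### 2.3 Comparing the definitions

A closed category is *∗-autonomous* [2] if it has an object $\bot$ for which all the canonical maps $X\to X^{**}$ are invertible, where $X^*=[X,\bot]$. Write $e_X:X^*\otimes X\to\bot$ for evaluation.

In the compact closed case, probing with the symmetry is enough to recover an optic. This fails in the ∗-autonomous case (Counterexample 2), so we use a different probe, which depends on the output type of the comb.

**Lemma 2.** *Let $\mathcal C$ be ∗-autonomous and $P=B\otimes[X,T]$. There is a map $\lambda:P^*\otimes B\to T^*\otimes X$ such that the composite*
$$P^*\otimes B\otimes[X,T]\xrightarrow{\lambda\otimes1}T^*\otimes X\otimes[X,T]\xrightarrow{1\otimes \mathrm{ev}}T^*\otimes T\xrightarrow{e_T}\bot$$
*equals $e_P$.*

*Proof.* Put $N=[X,T]$ and $Z=T^*\otimes X$, and let $\beta:Z\otimes N\to\bot$ be the composite of the last two arrows. One transpose of $\beta$ is
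$$N=[X,T]\to[X,T^{**}]\cong Z^*,$$
which is invertible. The other transpose $\theta:Z\to N^*$ is $Z\to Z^{**}$ followed by the dual of the first, so it is invertible too.

Let $\kappa:P^*\otimes B\to N^*$ be the transpose of $e_P$, and set $\lambda=\theta^{-1}\kappa$. Then
$$\beta(\lambda\otimes1)=e_N(\theta\lambda\otimes1)=e_N(\kappa\otimes1)=e_P.\qquad∎$$

**Proposition 1.** *If $\mathcal C$ is ∗-autonomous, then $\mathsf{Optic}(\mathcal C)\cong\mathsf{Comb}(\mathcal C)$.*

*Proof.* By Lemma 1 it suffices to recover $p:A\to P=B\otimes[B',A']$ from the behaviour of $c=(p,\mathrm{ev})$. Take $\lambda$ from Lemma 2 with $X=B'$ and $T=A'$. Then
$$e_{A'}\circ c[\lambda]=e_P(1\otimes p).$$
The transpose of the right side is $A\xrightarrow{p}P\cong P^{**}$, which determines $p$. ∎

**Counterexample 1.** The conclusion fails in the closed category of abelian groups. Take
$$A=E=\mathbb Z,\qquad B=\mathbb Q,\qquad B'=\bigoplus_{j\ge1}\mathbb Z,\qquad A'=\mathbb Q/\mathbb Z.$$
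Let $f$ be the inclusion and let $g$ send the $j$th generator to $1/j$. Since $g$ has infinite order, $1\otimes g\neq0$ in $\mathbb Q\otimes[B',A']$. By Lemma 1, $(f,g)\not\sim_{\rm opt}(0,0)$.

On the other hand, a probe has components $\lambda_j:\Lambda\otimes\mathbb Q\to\Lambda'$, and
$$(f,g)[\lambda](x)=\sum_j\lambda_j(x\otimes1)\otimes\tfrac1j\ \in\ \Lambda'\otimes\mathbb Q/\mathbb Z.$$
Each term vanishes because $\lambda_j(x\otimes1)$ is divisible by $j$. Hence $(f,g)\sim_{\rm comb}(0,0)$.

Every such failure is caused by a shortage of probes, as the next result shows. Its proof combines Day convolution [5] with the Chu construction [2]. Related envelopes appear in [18, 9].

**Proposition 2.** *For every small $\mathcal C$ there is a fully faithful strong symmetric monoidal functor $j$ from $\mathcal C$ to a ∗-autonomous category such that*
$$c\sim_{\rm opt}c'\iff jc\sim_{\rm comb}jc'.$$
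*Consequently the following are equivalent:*

1. *$\mathsf{Optic}(\mathcal C)\cong\mathsf{Comb}(\mathcal C)$;*
2. *every strong symmetric monoidal functor out of $\mathcal C$ preserves $\sim_{\rm comb}$;*
3. *$j$ preserves $\sim_{\rm comb}$.*

*Proof.* Strong monoidal functors preserve slides. Let $\mathcal V$ be the category of presheaves on $\mathcal C$ with Day convolution, and let $y$ be the Yoneda embedding. We have $[yB',yA']=\mathcal C(-\otimes B',A')$, and therefore
$$\mathcal V(yA,\;yB\otimes[yB',yA'])\cong\int^E\mathcal C(A,B\otimes E)\times\mathcal C(E\otimes B',A').$$
This bijection sends the normal form of $(yf,yg)$ from Lemma 1 to the class of $(f,g)$. So $y$ reflects $\sim_{\rm opt}$.

The Chu construction on the terminal object $1$ makes $\mathcal V\times\mathcal V^{\rm op}$ ∗-autonomous, with unit $(I,1)$ and tensor
$$(U,X)\otimes(U',X')=(U\otimes U',\;[U,X']\times[U',X]).$$
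The functor $U\mapsto(U,1)$ is fully faithful and strong symmetric monoidal. It reflects $\sim_{\rm opt}$, since the first projection is a strong monoidal left inverse. Let $j$ be its composite with $y$. The displayed equivalence follows from Proposition 1.

Finally, (1) implies (2) because slides are preserved, (3) is a case of (2), and (3) implies (1) by the displayed equivalence. ∎

*Remark.* Applying a monoidal functor to representatives therefore need not give a well-defined map of extensional combs. If the functoriality of $\mathsf{Comb}$ in [7, Lemma 1] is read in that way, it needs an extra hypothesis.

## 3 $n$-Combs

Put $m=n+1$. An *$n$-comb* is a list of *teeth*
$$f_k:E_{k-1}\otimes X_k\to Y_k\otimes E_k\quad(1\le k\le m),\qquad E_0=E_m=I.$$
Its outer type is $(X_1,Y_m)$ and its holes are $(Y_k,X_{k+1})$ for $1\le k\le n$. Write $X_{\le k}=X_1\otimes\dots\otimes X_k$, and similarly $Y_{\le k}$. Define
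$$F_0=1_I,\qquad F_k=(1\otimes f_k)(F_{k-1}\otimes1):X_{\le k}\to Y_{\le k}\otimes E_k.$$
We call $F_m$ the *value* of the comb. It is what one obtains by filling every hole with a symmetry.

**Definition 3.** For $n$-combs of the same type, write:

- $c\sim_{\rm opt}c'$ if they are connected by slides along the memories $E_k$;
- $c\sim_{\rm comb}c'$ if they agree on all probes $\lambda_k:\Lambda_k\otimes Y_k\to\Lambda_k'\otimes X_{k+1}$, each with its own external wires;
- $c\sim_{\rm link}c'$ if they agree on all *linked* probes, where $\Lambda'_k=\Lambda_{k+1}$ and these two wires are joined;
- $c\sim_\sigma c'$ if they have the same value.

Separate probes can be linked by carrying all their external wires along together. Hence
$$\sim_{\rm opt}\ \Rightarrow\ \sim_{\rm link}\ \Rightarrow\ \sim_{\rm comb}\ \Rightarrow\ \sim_\sigma.$$

The classes of $\sim_{\rm opt}$ and $\sim_{\rm comb}$ are the polymorphisms of $\mathsf{OPTIC}(\mathcal C)$ and $\mathsf{COMB}(\mathcal C)$ [7]. Here we have merged consecutive maps between holes by Yoneda reduction, and replaced a list of outer types by its tensor product. So $\mathsf{OPTIC}(\mathcal C)\cong\mathsf{COMB}(\mathcal C)$ means that $\sim_{\rm comb}$ implies $\sim_{\rm opt}$ for every $n$.

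**Proposition 3.** *If $\sim_{\rm comb}$ implies $\sim_{\rm opt}$ for $2n$-combs, then $\sim_\sigma$ implies $\sim_{\rm opt}$ for $n$-combs. Hence, for any $\mathcal C$, we have $\mathsf{OPTIC}(\mathcal C)\cong\mathsf{COMB}(\mathcal C)$ if and only if every optic is determined by its type and value.*

*Proof.* Given an $n$-comb $c$, form $c^\circ$ by inserting the identity $E_k\otimes I\to I\otimes E_k$ as a new tooth after $f_k$, for each $k\le n$. This splits the $k$th hole into $(Y_k,I)$ and $(I,X_{k+1})$.

Probes for these holes have the forms $\alpha_k:\Lambda\otimes Y_k\to\Lambda'$ and $\beta_k:\Lambda\to\Lambda'\otimes X_{k+1}$. By the interchange law, filling $c^\circ$ amounts to applying all the $\beta_k$, then the value of $c$, then all the $\alpha_k$. So $c\sim_\sigma d$ implies $c^\circ\sim_{\rm comb}d^\circ$, and by hypothesis $c^\circ\sim_{\rm opt}d^\circ$.

In any comb of the split type, we may compose each tooth in an inserted position with its predecessor. This operation takes slides to slides or equalities, and it takes $c^\circ$ to $c$. Thus $c\sim_{\rm opt}d$.

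The remaining direction holds because $\sim_{\rm comb}$ implies $\sim_\sigma$. ∎

For closed categories this becomes a condition on a single natural transformation. The *distributor*
$$\delta:B\otimes[X,Y]\to[X,B\otimes Y]$$
is the transpose of $1\otimes\mathrm{ev}$.

We also need a normal form. Put $P_m=Y_m$ and $P_k=Y_k\otimes[X_{k+1},P_{k+1}]$. Transposing and sliding the teeth from last to first brings any comb to the form
$$(p,\mathrm{ev},\dots,\mathrm{ev}),\qquad p:X_1\to P_1.\tag{1}$$

**Proposition 4.** *For closed $\mathcal C$ the following are equivalent:*

1. *$\mathsf{OPTIC}(\mathcal C)\cong\mathsf{COMB}(\mathcal C)$;*
2. *$\sim_{\rm comb}$ implies $\sim_{\rm opt}$ for 2-combs;*
3. *every distributor is monic.*

*Proof.* The first condition includes the second.

Assume the second. The value of the 1-comb $(p,\mathrm{ev})$ is the transpose of $\delta p$. So if $\delta p=\delta p'$, Proposition 3 and Lemma 1 give $p=p'$. This proves the third.

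Assume the third. For a comb of the form (1) and $k\geq2$, the map $F_k$ is the transpose of $\delta F_{k-1}$, where
$$\delta:Y_{\le k-1}\otimes[X_k,P_k]\to[X_k,Y_{\le k-1}\otimes P_k].$$
Thus $F_k$ determines $F_{k-1}$, and the value determines $F_1=p$. Proposition 3 gives the first condition. ∎

**Example 1.** The forgetful functor from $\mathsf{Caus}(\mathcal D)$ to the compact closed category $\mathcal D$ is faithful and preserves the closed monoidal structure [11]. It sends distributors to isomorphisms, so they are monic. Hence $\mathsf{OPTIC}\cong\mathsf{COMB}$ for every $\mathsf{Caus}(\mathcal D)$.

The same holds for vector spaces of arbitrary dimension. Choosing a basis of $B$ identifies $\delta$ with the injection $\bigoplus_i[X,Y]\to[X,\bigoplus_iY]$.

**Counterexample 2.** Finite $\mathbb Z/4$-modules form a ∗-autonomous category with $\bot=\mathbb Z/4$. Let $\iota:\mathbb Z/2\to\mathbb Z/4$ be the nonzero map. The element $1\otimes\iota$ generates $\mathbb Z/2\otimes[\mathbb Z/2,\mathbb Z/4]\cong\mathbb Z/2$. Its image under $\delta$ sends $1$ to $1\otimes2=0$, so $\delta$ is not monic. By Propositions 1 and 4, optics and combs agree here for one hole and differ for two.

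The obstruction disappears when the probes may communicate.

**Proposition 5.** *If $\mathcal C$ is ∗-autonomous, then $\sim_{\rm link}$ equals $\sim_{\rm opt}$ for every $n$.*

*Proof.* Lemma 2 gives probes $\lambda_k:P_k^*\otimes Y_k\to P_{k+1}^*\otimes X_{k+1}$. Link them, insert them into (1), and compose with $e_{P_m}$. Applying Lemma 2 for $k=n,\dots,1$ reduces the result to $e_{P_1}(1\otimes p)$, which determines $p$. ∎

The cartesian case also has an exact answer. Its hypothesis holds when all objects are inhabited, since projections then split. The normal form in the proof is the usual one for lenses and cartesian combs [16, 17].

**Proposition 6.** *For cartesian $\mathcal C$ the following are equivalent:*

1. *$\mathsf{OPTIC}(\mathcal C)\cong\mathsf{COMB}(\mathcal C)$;*
2. *$\mathsf{Optic}(\mathcal C)\cong\mathsf{Comb}(\mathcal C)$;*
3. *every product projection is epic.*

*Proof.* The first condition includes the second.

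Assume the second, and suppose $h,h':A\to B$ agree after precomposition with the projection $A\times B'\to A$. Consider the combs $(h,!)$ and $(h',!)$ with $E=A'=1$. For any probe $\lambda$, the projection $\Lambda\times A\to A$ factors through $A\times B'$ by way of
$$\langle\pi_A,\;\pi_{B'}\lambda(1\times h)\rangle.$$
Therefore $1_\Lambda\times h=1_\Lambda\times h'$, and the two combs agree on $\lambda$. They are thus optic equivalent. Since $\pi_Bf$ is invariant under slides, $h=h'$.

Assume the third. Let $h_k:X_{\le k}\to Y_k$ and $v_k:X_{\le k}\to E_k$ be the corresponding components of $F_k$. Sliding $v_1,\dots,v_n$ forwards in turn produces the comb with teeth $\langle h_k,1\rangle$ for $k\le n$ and last tooth $h_m$. The value determines each composite $X_{\le m}\to X_{\le k}\xrightarrow{h_k}Y_k$, and hence each $h_k$. Apply Proposition 3. ∎

## 4 Quantum combs as optics

In this section the Hilbert spaces may be taken to be arbitrary, or separable, or finite-dimensional. A *CP map* $H\to K$ is a bounded completely positive map between the spaces of trace-class operators. We write $M\le N$ when $N-M$ is CP.

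We treat six categories together. Each row of the table comes with a relation $\preceq$ on CP maps.

| Pure | Mixed | $M\preceq N$ means |
|---|---|---|
| $\mathsf{Isometry}$ | $\mathsf{CPTP}$ (channels) | $M=N$ |
| $\mathsf{Contr}$ (contractions) | $\mathsf{QO}$ (trace-non-increasing CP maps) | $M\le N$ |
| $\mathsf{Hilb}$ (bounded operators) | $\mathsf{CP}$ (all CP maps) | $M\le rN$ for some $r>0$ |

In the first row only, we exclude the zero space. When an operator $h$ is used as a CP map, we mean $\mathrm{Ad}\,h=h(-)h^*$. A map $h$ then belongs to a given row exactly when $\mathrm{Tr}\circ h\preceq\mathrm{Tr}$. The relation $\preceq$ is preserved by composing and tensoring with CP maps.

### 4.1 Optics in arbitrary dimension

Every CP map $H\to K$ has the form $\Phi_V=\mathrm{Tr}_E\circ\mathrm{Ad}\,V$ for a bounded *dilation* $V:H\to K\otimes E$ [20, 12]. We may take $V$ to be *minimal*, meaning that the vectors $(\langle y|\otimes1)Vx$ span a dense subspace of $E$. Then $E$ is separable or finite-dimensional whenever $H$ and $K$ both are. The next lemma is a standard form of Arveson's Radon–Nikodym theorem [1].

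**Lemma 3.** *Let $V:H\to K\otimes E$ be minimal, and let $V':H\to K\otimes E'$ satisfy $\Phi_{V'}\preceq\Phi_V$. There is a unique bounded $u$ with $V'=(1\otimes u)V$, and it lies in the pure category of the same row.*

*Proof.* For finite families of vectors,
$$\Big\|\sum_i(\langle y_i|\otimes1)Vx_i\Big\|^2=\sum_{i,j}\langle y_i|\,\Phi_V(|x_i\rangle\langle x_j|)\,|y_j\rangle .$$
The right side is linear in the map $\Phi_V$ and nonnegative on CP maps. So the assignment $(\langle y|\otimes1)Vx\mapsto(\langle y|\otimes1)V'x$ extends to a well-defined linear map, which is isometric, contractive or bounded according to the row. Its domain is dense. ∎

Fix one of the six categories, a type of $n$-comb, and a morphism $F:X_{\le m}\to Y_{\le m}$.

**Definition 4.** Put $M_0=1_{\mathbb C}$ and $M_m=F$, read as CP maps. A *profile* of $F$ is a tuple of CP maps $M_k:X_{\le k}\to Y_{\le k}$, for $1\le k\le n$, such that
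$$\mathrm{Tr}_{Y_k}M_k\preceq M_{k-1}\otimes\mathrm{Tr}_{X_k}\qquad(1\le k\le m).\tag{2}$$
Two profiles are *adjacent* if they agree outside one coordinate and are $\preceq$-comparable in that coordinate. A *component* is a class of the equivalence relation generated by adjacency.

A comb with value $F$ has the profile $M_k=\mathrm{Tr}_{E_k}F_k$. Condition (2) follows from $\mathrm{Tr}\circ f_k\preceq\mathrm{Tr}$.

The first step of the next proof is the familiar realisation of a comb by minimal dilations [13, 4]. The second adapts the sliding arguments of [8, 19].

**Proposition 7.** *In each of the six categories, taking profiles gives a bijection between optics with value $F$ and components of profiles of $F$.*

*Proof.* A slide of $v$ along the $k$th memory changes only $F_k$, replacing it by $(1\otimes v)F_k$ or conversely. Since $\mathrm{Tr}\circ v\preceq\mathrm{Tr}$, the two profiles are adjacent. So the map is well defined.

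*Every profile is realised.* Let $M$ be a profile. Put $V_0=1$, and for $1\le k\le n$ choose a minimal dilation $V_k:X_{\le k}\to Y_{\le k}\otimes G_k$ of $M_k$. Let $V_m$ be $F$ in the pure case, and any dilation of $F$ in the mixed case.

The operator $V_{k-1}\otimes1_{X_k}$ is a minimal dilation of $M_{k-1}\otimes\mathrm{Tr}_{X_k}$. The operator $V_k$, with environment $Y_k\otimes G_k$, is a dilation of $\mathrm{Tr}_{Y_k}M_k$. By (2) and Lemma 3 there is a unique $t_k:G_{k-1}\otimes X_k\to Y_k\otimes G_k$ with
$$V_k=(1\otimes t_k)(V_{k-1}\otimes1),\tag{3}$$
and it lies in the pure category of the row. In the first row the $t_k$ are isometries, so every $G_k$ is nonzero.

Let $c(M)$ be the comb with teeth $t_k$. In the mixed case use $\mathrm{Ad}\,t_k$, and trace out $G_m$ in the last tooth. This comb has value $F$ and profile $M$.

*Every comb with value $F$ and profile $M$ is optic equivalent to $c(M)$.* Suppose its first $k-1$ teeth are already those of $c(M)$, where $k\le n$. Choose a dilation
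$$w:G_{k-1}\otimes X_k\to Y_k\otimes E_k\otimes R$$
of $f_k$, taking $w=f_k$ in the pure case. Then $(1\otimes w)(V_{k-1}\otimes1)$ dilates $M_k$, so it equals $(1\otimes u)V_k$ for an isometry $u:G_k\to E_k\otimes R$. By (3) and minimality, $w=(1\otimes u)t_k$.

Hence $f_k$ is the $k$th tooth of $c(M)$ followed by $1\otimes v$, where $v=u$ in the pure case and $v=\mathrm{Tr}_R\mathrm{Ad}\,u$ in the mixed case. Slide $v$ into the next tooth. The profile is unchanged because $v$ preserves the trace.

After $n$ steps only the last tooth can differ, and it is determined by $F$. In the pure case this follows from minimality. In the mixed case, for $y,y'\in Y_{\le n}$ we have
$$\langle y|F(|x\rangle\langle x'|)|y'\rangle=f_m(|\xi\rangle\langle\xi'|),\qquad \xi=(\langle y|\otimes1)(V_n\otimes1)x,$$
with $\xi'$ defined likewise. The operators $|\xi\rangle\langle\xi'|$ span a subspace that is dense in trace norm.

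*Adjacent profiles give equivalent combs.* Suppose $M$ and $M'$ differ only at $k$, with $M'_k\preceq M_k$. By the previous step the choice of dilations is immaterial, so take $V_j'=V_j$ for $j\ne k$. Lemma 3 gives $V_k'=(1\otimes u)V_k$, with $u$ in the pure category of the row. Uniqueness in (3) gives
$$t_k'=(1\otimes u)t_k,\qquad t_{k+1}=t'_{k+1}(u\otimes1),$$
and the other teeth agree. This is a slide of $u$, or of $\mathrm{Ad}\,u$ in the mixed case. ∎

**Proposition 8.** *In any dimension, $\mathsf{OPTIC}(\mathcal C)\cong\mathsf{COMB}(\mathcal C)$ for $\mathcal C=\mathsf{Isometry}$, $\mathsf{CPTP}$, $\mathsf{Hilb}$ and $\mathsf{CP}$. In all six categories, $\sim_{\rm link}$, $\sim_{\rm comb}$ and $\sim_\sigma$ coincide.*

*Proof.* In the first row, (2) determines $M_{k-1}$ from $M_k$ because $X_k\ne0$. So $F$ has at most one profile.

In the third row, let $M$ and $M'$ be profiles of $F$ and put $N_k=M_k+M_k'$. Each tuple
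$$(N_1,\dots,N_k,M_{k+1},\dots,M_n)$$
is a profile. Its first $k$ conditions follow by adding those for $M$ and $M'$, the next follows from $M_k\le N_k$, and the rest are unchanged. These tuples connect $M$ to $N$. Likewise $M'$ is connected to $N$.

By Proposition 7, in both rows an optic is determined by its value, so all four relations coincide.

Finally, two combs of the second row with equal values are optic equivalent in the third row. They therefore agree on all probes, linked or not. ∎

### 4.2 Subnormalised processes

We now work in $\mathsf{Contr}$ or $\mathsf{QO}$, with all $X_k$ and $Y_k$ nonzero and finite-dimensional. We determine the components explicitly, by an iteration similar to facial reduction in convex programming [3].

Put $H_0=\mathbb C$ and $H_k=H_{k-1}\otimes X_k\otimes Y_k$. Replace each $M_k$ by its unnormalised Choi operator $J_k$ on $H_k$. Then $J_0=1$ and $J_m\geq0$ are fixed, and (2) becomes
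$$D_k(J):=J_{k-1}\otimes1_{X_k}-\mathrm{Tr}_{Y_k}J_k\ \ge\ 0\qquad(1\le k\le m).$$
Any Hermitian tuple satisfying these inequalities is a profile, since positivity of the $J_k$ follows by downward induction.

For a subspace $U\subseteq H_k$, let $U^\downarrow$ be the least subspace $S\subseteq H_{k-1}\otimes X_k$ with $U\subseteq S\otimes Y_k$. It is the range of $\mathrm{Tr}_{Y_k}\Delta$ for any positive $\Delta$ with range $U$.

For a tuple of subspaces $W=(W_k\subseteq H_k)_{1\le k\le n}$, put $W_0=0$ and $W_m=0$, and define
$$S_k(J,W)=\operatorname{ran}D_k(J)+W_{k-1}\otimes X_k+W_k^\downarrow\qquad(1\le k\le m),$$
$$\Gamma_J(W)_k=S_k(J,W)\otimes Y_k+\{w\in H_k: w\otimes X_{k+1}\subseteq S_{k+1}(J,W)\}\qquad(1\le k\le n).$$
At $W=0$, the first summand of $\Gamma_J(W)_k$ contains the directions in which $J_k$ can be increased. The second contains those in which it can be decreased.

The operator $\Gamma_J$ is monotone. Iterating it from $0$ reaches its least fixed point $W(J)$ in at most $\sum_k\dim H_k$ steps.

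**Proposition 9.** *Two combs with the same value and with profiles $J,J'$ are optic equivalent if and only if*
$$W(J)=W(J')\quad\text{and}\quad\operatorname{ran}(J_k-J_k')\subseteq W(J)_k\ \text{ for }1\le k\le n.\tag{4}$$

*Proof.* We use the following observation. If $\operatorname{ran}(J_k-J'_k)\subseteq W_k$ for all $k$, then
$$\operatorname{ran}\big(D_k(J)-D_k(J')\big)\subseteq W_{k-1}\otimes X_k+W_k^\downarrow.\tag{5}$$
In that case $S_k(J,W)=S_k(J',W)$ for all $k$, and so $\Gamma_J(W)=\Gamma_{J'}(W)$.

*Necessity.* Condition (4) is an equivalence relation. By Proposition 7 it suffices to check it when $J'$ is obtained by adding some $\Delta\ge0$ to $J_k$. Positivity of $D_k(J')$ and of $D_{k+1}(J)$ gives
$$\mathrm{Tr}_{Y_k}\Delta\le D_k(J),\qquad\Delta\otimes1\le D_{k+1}(J').$$
So $\operatorname{ran}\Delta$ lies in both $\Gamma_J(0)_k$ and $\Gamma_{J'}(0)_k$, and hence in both $W(J)_k$ and $W(J')_k$. By the observation, $W(J)$ is fixed by $\Gamma_{J'}$ and $W(J')$ is fixed by $\Gamma_J$. As both are least fixed points, they are equal.

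*Sufficiency.* In the component of $J$, choose a profile $K$ that maximises $\sum_k\operatorname{rank}D_k(K)$. Put $R_k=\operatorname{ran}D_k(K)$ and
$$U_k=R_k\otimes Y_k,\qquad L_k=\{w:w\otimes X_{k+1}\subseteq R_{k+1}\}.$$

Add a small positive multiple of the projection onto $U_k$ to $K_k$. The result is an adjacent profile in which $R_{k+1}$ becomes $R_{k+1}+U_k\otimes X_{k+1}$, while the other ranges are unchanged. Maximality forces $U_k\subseteq L_k$.

Instead subtract a small positive multiple of the projection onto $L_k$. The result is an adjacent profile in which $R_k$ becomes $R_k+L_k^\downarrow$, while the other ranges are unchanged. Maximality forces $L_k\subseteq U_k$.

Thus $U=L$. It follows that $S_k(K,U)=R_k$ and $\Gamma_K(0)=U=\Gamma_K(U)$, so $W(K)=U$.

Let $\mathcal A$ be the real affine space of tuples $J+\Delta$, where each $\Delta_k$ is Hermitian with range in $W(J)_k$. The profiles in $\mathcal A$ form a convex set. Let $\mathcal O$ be its interior in $\mathcal A$.

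By necessity, $K\in\mathcal A$ and $W(J)=U$. By (5), moving within $\mathcal A$ changes $D_k(K)$ only by Hermitian operators supported on $R_k$, where $D_k(K)$ is positive definite. Hence $K\in\mathcal O$. If (4) holds, $J'$ defines the same space $\mathcal A$, so its component also meets $\mathcal O$.

It remains to show that $\mathcal O$ lies in a single component. From any point of $\mathcal O$, a sufficiently small displacement $\Delta$ within $\mathcal A$ can be made one coordinate at a time: add the positive part of $\Delta_k$, then subtract its negative part. Each step is an adjacency within $\mathcal O$. The components therefore partition $\mathcal O$ into open sets. Since $\mathcal O$ is convex, there is only one. ∎

**Counterexample 3.** Let $A=A'=\mathbb C$ and $B=B'=\mathbb C^2$, and fix $0<s<1/4$. Take the value $\sqrt s\,1$ in $\mathsf{Contr}$, or $s\,\mathrm{id}$ in $\mathsf{QO}$. Its Choi operator is $s|\Omega\rangle\langle\Omega|$, where $\Omega=|00\rangle+|11\rangle$.

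A profile is a matrix $\rho$ with $\mathrm{Tr}\rho\le1$ and $\rho\otimes1\ge s|\Omega\rangle\langle\Omega|$. Equivalently, $\rho$ is positive definite and
$$\mathrm{Tr}\rho\le1,\qquad s\,\mathrm{Tr}\rho^{-1}\le1.$$

If either inequality is strict, as it is for the maximally mixed state, then $D_1$ or $D_2$ is invertible and $W(\rho)=\mathbb C^2$. These profiles all give one optic.

If both are equalities, then $D_1=0$ and $D_2$ annihilates $(\rho^{-1}\otimes1)\Omega$. No nonzero subspace $w\otimes\mathbb C^2$ is orthogonal to that vector, so $W(\rho)=0$. Each such $\rho$ is therefore an optic of its own. These $\rho$ are the density matrices of determinant $s$.

So the optics over this one extensional comb are indexed by the sphere of Bloch radius $\sqrt{1-4s}$, together with one further point. For an explicit pair, take
$$f_t=\sqrt t\,|00\rangle+\sqrt{1-t}\,|11\rangle,\qquad g_t=\sqrt{1-t}\,\langle00|+\sqrt t\,\langle11|$$
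at $t=1/3$ and $t=2/3$. No probe distinguishes these two combs, and no sequence of slides connects them.

The same failure occurs at every hole with nontrivial input and output.

**Proposition 10.** *Let $A,A',B,B'$ be nonzero Hilbert spaces of any dimension. In $\mathsf{Contr}$ and in $\mathsf{QO}$, the relations $\sim_{\rm opt}$ and $\sim_{\rm comb}$ agree on 1-combs of this type if and only if $\dim B=1$ or $\dim B'=1$.*

*Proof.* The profiles of a value $F$ are the CP maps $M$ with $\mathrm{Tr}_BM\le\mathrm{Tr}_A$ and $\mathrm{Tr}_{A'}F\le M\otimes\mathrm{Tr}_{B'}$. Suppose there is at least one. If $\dim B'=1$, then $\mathrm{Tr}_{A'}F$ is the least profile. If $\dim B=1$, then $\mathrm{Tr}_A$ is the greatest. In either case there is one component, and Proposition 7 applies.

Otherwise, choose isometries $a:\mathbb C\to A$, $a':\mathbb C\to A'$, $b:\mathbb C^2\to B$ and $b':\mathbb C^2\to B'$. The operation
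$$(f,g)\mapsto\big((b\otimes1)fa^*,\ a'g(1\otimes b'^*)\big)$$
preserves equality of values. Composing with the adjoint maps gives a left inverse that preserves slides. So the images of the two combs in Counterexample 3 are not optic equivalent, but they are comb equivalent by Proposition 8. ∎

### 4.3 Von Neumann algebras

Proposition 8 does not extend to all von Neumann algebras. Consider the category whose morphisms $A\to B$ are normal unital completely positive maps $B\to A$, with the spatial tensor product. The following is an operator-algebraic counterpart of the example for Borel kernels in [19].

**Counterexample 4.** A discrete group has the approximation property exactly when its von Neumann algebra has the slice map property [6]. The group $\mathrm{SL}_3(\mathbb Z)$ does not have the approximation property [14]. Let $B$ be its von Neumann algebra.

The failure of the slice map property gives a von Neumann algebra $N$, a $\sigma$-weakly closed subspace $S\subseteq N$, and an element $x\in B\,\bar\otimes\,N$ with two properties. Every slice $(\varphi\otimes\mathrm{id})(x)$, for $\varphi\in B_*$, lies in $S$. Yet $x$ is outside the $\sigma$-weak closure of the algebraic tensor product $B\odot S$.

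By Hahn–Banach, choose a normal functional $\omega$ that vanishes on $B\odot S$ and has $\omega(x)\neq0$. Define
$$T(\omega,x)(b,\varphi)=\omega\big(b\otimes(\varphi\otimes\mathrm{id})(x)\big).$$
Then $T(\omega,x)=0$. Expanding $\omega$ in normal states and $x$ in effects gives finite sums
$$\sum_iz_i\,T(\omega_i,x_i)=0,\qquad\sum_iz_i\,\omega_i(x_i)\ne0.$$
Each $\omega_i(x_i)$ is real, and each $T(\omega_i,x_i)$ is real on Hermitian arguments. Taking real or imaginary parts and rescaling, we may assume that the $z_i$ are real and $\sum_i|z_i|=1$.

Form two combs with outer type $(\mathbb C,\mathbb C\oplus\mathbb C)$, hole $(B,B)$ and memory $\bigoplus_iN$. Both first prepare the state $\bigoplus_i|z_i|\omega_i$. They then make the binary measurements with respective effects $x^+$ and $x^-$. Here the $i$th summand of $x^\pm$ is $x_i$ if $\pm z_i>0$, and $0$ otherwise.

The first sum says that the two combs have equal values. The second says that they differ on the identity probe, so they are not optic equivalent. By Proposition 3, optics and combs with two holes differ in this category.

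## 5 Conclusion and future work

Each class of categories named in the question of [7] now has an answer. For one hole, ∗-autonomy is sufficient and closure is not. For many holes over a closed category, the exact condition is that distributors are monic. Optics and combs agree for isometries and channels in every dimension, but subnormalised processes separate them. Some questions remain.

- For an arbitrary symmetric monoidal category, the criterion in Proposition 3 still ranges over all $n$. Two holes suffice for closed categories and one for cartesian categories. We do not know whether a fixed number suffices in general.
- Proposition 7 holds in every dimension, but Proposition 9 uses ranks and finite-dimensional interiors. An explicit invariant for infinite-dimensional subnormalised optics is still missing.
- Counterexample 4 separates the two polycategories over von Neumann algebras. It does not decide whether the one-hole categories agree.
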